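\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\D}{\Delta}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\proof}{\smallskip\par\textbf{Proof. }}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0mm}{1.5\baselineskip}{0.5\baselineskip}{\large\bfseries\centering}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{5mm}{0.5\baselineskip}{-0.5em}{\bfseries}}
\renewcommand{\subsubsection}{\@startsection{subsubsection}{3}{5mm}{0.5\baselineskip}{-0.5em}{\bfseries}}
\makeatother

\begin{document}

\begin{center}
{\Large \bf A gradient estimate for the Landau-Ginzburg potential\\ of an odd-dimensional quadric}

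\vspace{10pt}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof, uniform in $n$, of the theorem of Gorbounov and Smirnov that their Landau-Ginzburg potential for the quadric $Q_{2n+1}$ yields the initial conditions of its quantum cohomology. An elementary lower bound for the gradient replaces the study of singularities at infinity. The same bound shows that the potential is $M$-tame, which they had left open.
\end{abstract}

\section{Introduction}

One form of mirror symmetry asks for a regular function on an affine variety, a Landau-Ginzburg (LG) potential, whose unfolding carries the same Frobenius structure as the quantum cohomology of a given Fano variety. A.~Douai and C.~Sabbah \cite{DoSa1}, \cite{DoSa2} built such structures for functions that are tame at infinity. The usual Laurent polynomial for an odd-dimensional quadric \cite{EgHoXi} is one critical point short. V.~Gorbounov and M.~Smirnov \cite{GoSm} extended it to a function $\wt f$ on a larger variety. They showed that $\wt f$ is cohomologically tame, and that the canonical solution of its Birkhoff problem gives the initial conditions of the quantum cohomology. Their result is asserted for every $Q_{2n+1}$, with the proof written out for $Q_3$.

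Most of the difficulty lies in tameness. The argument in \cite[Appendix A]{GoSm}, due to C.~Sabbah and A.~N\'emethi, closes up the graph of $\wt f$ in $(\bP^1)^3\times\bA^1$ and inspects the resulting singular hypersurface in eight charts. Some charts require special coordinates, and one requires a computation of Milnor numbers together with a theorem on $\mu$-constant families.

In this note we never write an equation at infinity. The potential is a sum of $2n+1$ eigenfunctions of a torus action, so these summands are almost equal wherever the gradient is very small. If $\wt f$ is bounded, they are all bounded, and one more differentiation then bounds the coordinates. This is Malgrange's condition, and tameness follows from it by flowing along the gradient.

The algebraic part also becomes shorter. The vector fields of the torus and one additional field compute the connection directly on the domain of $\wt f$, so the Gauss-Manin system of the non-tame Laurent polynomial is not needed. The pairing is found by observing that the Brieskorn lattice has only scalar endomorphisms.

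The outcome is Theorem \ref{thm}, valid for all $n\geq 1$ and $q\neq0$. Like \cite{GoSm}, we rely on the general theory of tame functions, which is recalled in Section \ref{sec:background}. We quote no result about $\wt f$ or about any other mirror of a quadric. Since our estimate also gives $M$-tameness, the last step proposed in \cite{GoSm} can be carried out (Corollary \ref{cor}).

\medskip

\textbf{Remark.} The potential, the basis of the Brieskorn lattice and the description of the $V$-filtration are those of \cite{GoSm}. Integration by parts against partial products of the summands is modelled on the case of projective spaces \cite{DoSa2}; see \cite{Do} for Laurent mirrors of hypersurfaces. For polynomials on affine space it is known that Malgrange's condition implies cohomological tameness (A.~Parusi\'nski \cite{Pa}, see also \cite[\S8]{Sa2}) and $M$-tameness (see \cite[Prop.~1.7]{PaZa}). We need these implications on an affine variety and prove them by the classical methods.

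C.~Pech and K.~Rietsch \cite{PeRi} embedded the quantum connection of $Q_{2n+1}$ into the Gauss-Manin system of Rietsch's mirror; see also \cite{PeRiWi}. That mirror is birational to $\wt f$. For $Q_3$ the two are isomorphic, and they deduce tameness in that case from \cite{GoSm}. The $D$-module mirror theorem for Rietsch's mirrors was proved by T.~Lam and N.~Templier \cite{LaTe} for minuscule flag varieties and by C.~H.~Chow \cite{Ch} in general. X.~Hu \cite{Hu} obtained an isomorphism of formal Frobenius manifolds for quadrics, using another partial compactification found by resolving singularities. We know of no earlier proof that $\wt f$ is tame other than the one in \cite{GoSm}.

\section{Background and notation}
\label{sec:background}

\subsection{Tameness.}
\label{sec:tame}

Let $X\subset\bC^m$ be a smooth closed subvariety of dimension $N$, and let $h$ be a regular function on $X$ with finitely many critical points.

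One calls $h$ \textit{cohomologically tame} if there are an open embedding $j\colon X\to\ol X$ and a proper extension $\ol h\colon \ol X\to\bA^1$ such that, for each $a\in\bC$, the complex of vanishing cycles $\Phi_{\ol h-a}(Rj_*\bC_X)$ is supported on a finite subset of $X$. It is \textit{$M$-tame} \cite{NeSa} if, for a suitable embedding and each $r>0$, all sufficiently large spheres centred at the origin are transversal to all fibres $h^{-1}(t)$ with $|t|\leq r$.

\subsection{Gauss-Manin systems.}
\label{sec:GM}

Suppose that $h$ is cohomologically tame. The facts in this subsection come from \cite{Sa2} and \cite{DoSa1}; see also the survey \cite[\S2]{Sa3}.

\subsubsection{Brieskorn lattice.}
\label{sec:lattice}

The $\bC[\theta]$-module
$$
G_0=\Omega^N(X)[\theta]\big/(\theta d-dh\wedge)\Omega^{N-1}(X)[\theta]
$$
is free. Its rank is the dimension of the Milnor ring $J$, the ring of functions on the critical scheme of $h$. A volume form on $X$ identifies $G_0/\theta G_0$ with $J$. Put $\tau=\theta^{-1}$. The Gauss-Manin system is $G=G_0[\tau]$, with the connection determined by $\theta^2\partial_\theta[\omega]=[h\omega]$ for $\omega\in\Omega^N(X)$.

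\subsubsection{Pairing.}

There is a pairing $S\colon G_0\times G_0\to\theta^N\bC[\theta]$ whose extension to $G$ satisfies
\begin{equation}\label{eq:pairing}
S(\theta a,b)=-S(a,\theta b)=\theta S(a,b),\qquad
\theta\partial_\theta S(a,b)=S(\theta\partial_\theta a,b)+S(a,\theta\partial_\theta b).
\end{equation}
It is normalized so that the coefficient of $\theta^N$ is the Grothendieck residue pairing $\Res$ on $G_0/\theta G_0$. In local coordinates $t$, a non-degenerate critical point contributes to $\Res(\varphi\,dt,\psi\,dt)$ the value of $\varphi\psi/\det(\partial_i\partial_jh)$ at that point.

\subsubsection{$V$-filtration.}
\label{sec:V}

We only need the case of unipotent monodromy. Suppose that $V_0$ is the $\bC[\tau]$-span of a basis of $G$, that it is stable under $\theta\partial_\theta$, and that $\theta\partial_\theta$ induces a nilpotent operator $\nu$ on $H=V_0/\tau V_0$. Then $V_p=\tau^{-p}V_0$ is the $V$-filtration of $G$. Every endomorphism of $G$ commuting with the connection preserves it.

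The space $H$ carries a mixed Hodge structure. Here $F^r$ is the image of $\tau^{N-r}G_0\cap V_0$, and $W_\bullet$ is the monodromy filtration of $\nu$ centred at $N$.

\subsubsection{Birkhoff problem.}

A solution of the Birkhoff problem is given by a basis of $G_0$ in which $\theta^2\partial_\theta$ has matrix $A_0+\theta A_\infty$, with $A_0$ and $A_\infty$ constant. Let $G_\infty$ be the $\bC[\tau]$-span of this basis. The solution is the \textit{canonical} one of M.~Saito if the splitting $G_0=(G_0\cap G_\infty)\oplus\theta G_0$ is compatible with $V_\bullet$ and, for every $p$, the image of $\tau^pG_\infty\cap V_0$ in $H$ equals
\begin{equation}\label{eq:Saito}
H^p_{\mathrm{Saito}}=\sum_r\ol{F^r}\cap W_{N+r-p}
\end{equation}
(see \cite[Appendix B]{DoSa1} and \cite[\S5]{DoSa2}).

\subsection{Initial conditions.}
\label{sec:init}

The initial conditions of a Frobenius manifold at a point are the tuple $(T,\cU,\cV,g,e)$. It consists of the tangent space, multiplication by the Euler field $E$, the skew-symmetric part of $\nabla E$, the metric and the unit. When $\cU$ has distinct eigenvalues, they determine the germ of the manifold (\cite{Du}, \cite[Th.~VII.4.2]{Sa1}).

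Let $\omega$ be a volume form on $X$ whose class lies in $G_0\cap G_\infty$ and is an eigenvector of $A_\infty$, for the canonical solution. The \textit{initial conditions of $(h,\omega)$} are
\begin{equation}\label{eq:init}
\bigl(G_0/\theta G_0,\ A_0,\ \tfrac N2-A_\infty,\ \Res,\ [\omega]\bigr).
\end{equation}
If $h$ is $M$-tame, the base of its universal unfolding has a Frobenius structure with these initial conditions \cite[\S3]{DoSa1}. We use this last fact only in Corollary \ref{cor}.

\section{The quadric and its Landau-Ginzburg potential}

From now on $n\geq1$, $N=2n+1$, and $q\in\bC^*$ is fixed.

\subsection{Quantum cohomology of $Q_N$.}

Let $\D_k\in H^{2k}(Q_N)$, $0\leq k\leq N$, be the Schubert classes. The Poincar\'e pairing is $g(\D_k,\D_l)=\delta_{k+l,N}$. The small quantum product (see \cite{Be}) satisfies
\begin{equation}\label{eq:table}
\D_1\circ\D_n=2\D_{n+1},\qquad \D_1\circ\D_{2n}=\D_N+q\D_0,\qquad \D_1\circ\D_N=q\D_1,
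\end{equation}
and $\D_1\circ\D_k=\D_{k+1}$ for all other $k$. The initial conditions at the point $q$ are $(H^*(Q_N,\bC),\cU,\cV,g,\D_0)$, where
\begin{equation}\label{eq:UV}
\cU\D_k=N\,\D_1\circ\D_k,\qquad \cV\D_k=\bigl(\tfrac N2-k\bigr)\D_k.
\end{equation}

\subsection{The potential.}

Take coordinates $x,y_1,\dots,y_n,w_1,\dots,w_n$ on $\bA^N$; our $w_i$ is $1+z_i$ in \cite{GoSm}. Put
$$
y=y_1\cdots y_n,\qquad w=w_1\cdots w_n,\qquad u=xy-1.
$$
On $\wt U=\{uw\neq0\}$ consider the Gorbounov-Smirnov potential and the volume form
$$
\wt f=\sum_{i=1}^ny_i(1+w_i)+\frac{qx^2}{uw},\qquad
\omega_0=\frac{dx\wedge dy_1\wedge\dots\wedge dy_n\wedge dw_1\wedge\dots\wedge dw_n}{uw}.
$$
Denote the summands of $\wt f$ by $v_i=y_i$ and $v_{n+i}=y_iw_i$ for $1\leq i\leq n$, and $v_N=qx^2/(uw)$. Let $m_k=v_1\cdots v_k$, with $m_0=1$. Then
\begin{equation}\label{eq:sumprod}
\wt f=v_1+\dots+v_N,\qquad m_N=q(u+2+u^{-1}).
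\end{equation}
We regard cohomology classes as regular functions on $\wt U$ through the linear map
\begin{equation}\label{eq:Delta}
\D_k=m_k\quad(0\leq k\leq n),\qquad \D_k=\tfrac12m_k\quad(n<k\leq2n),\qquad \D_N=qu.
\end{equation}
The open subset $\{y\neq0\}$ is a torus with coordinates $\D_1,\dots,\D_N$, on which $\wt f$ is the standard Laurent potential.

\section{Gauss-Manin system of $\wt f$}

\subsection{Statement and notation.}

We apply Section \ref{sec:GM} to $h=\wt f$, and write $[\varphi]\in G_0$ for the class of $\varphi\omega_0$.

\subsubsection{Theorem.}
\label{thm}

{\it (i) The function $\wt f$ is cohomologically tame.

\smallskip

(ii) The classes $[\D_0],\dots,[\D_N]$ are a $\bC[\theta]$-basis of $G_0$, and
\begin{equation}\label{eq:connection}
\theta^2\partial_\theta[\D_k]=N[\D_1\circ\D_k]+k\theta[\D_k].
\end{equation}

(iii) The pairing is $S([\D_k],[\D_l])=\theta^N\delta_{k+l,N}$.

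\smallskip

(iv) This basis gives the canonical solution of the Birkhoff problem.

\smallskip

Consequently, the initial conditions of $(\wt f,\omega_0)$ are those of the quantum cohomology of $Q_N$ at $q$.}

\medskip

The proof uses the following vector fields on $\wt U$, where $1\leq i\leq n$:
$$
\xi_i=y_i\partial_{y_i}-w_i\partial_{w_i}-x\partial_x,\qquad \xi_{n+i}=w_i\partial_{w_i},\qquad \eta=u\,\partial_x.
$$
All of them preserve $\omega_0$. The field $\xi_j$ sends $v_j$ to $v_j$ and $v_N$ to $-v_N$, and it kills $u$ and the other summands. Writing $u_i=\partial u/\partial y_i=x\prod_{l\neq i}y_l$, we have
\begin{equation}\label{eq:derivatives}
\xi_j\wt f=v_j-v_N,\qquad \eta\wt f=\frac{qx(u-1)}{uw},\qquad \partial_{y_i}\wt f=1+w_i-\frac{v_Nu_i}{u}.
\end{equation}

\subsubsection{Lemma.}
\label{lem:crit}

{\it The function $\wt f$ has exactly $N+1$ critical points. They are non-degenerate and have distinct critical values.}

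\proof By \eqref{eq:derivatives}, on the critical scheme $v_1=\dots=v_N$ and $x(u-1)=0$. Since $x$ and $u-1=xy-2$ generate the unit ideal, this scheme is the disjoint union of its subschemes $\{x=0\}$ and $\{u=1\}$.

On the first one $v_N=0$, so $y_i=0$, and the last formula in \eqref{eq:derivatives} gives $w_i=-1$. These equations define a reduced point $P_0$. It is critical, with value $0$, because the Taylor expansion of $\wt f$ there begins with the quadratic form
\begin{equation}\label{eq:quadratic}
\sum_iy_i(1+w_i)+(-1)^{n+1}qx^2.
\end{equation}

On the second one $xy=2$, so the common value $\lambda$ of the $v_j$ is invertible. Hence $y_i=\lambda$, $w_i=1$, $x=2\lambda^{-n}$, and $\lambda^N=4q$ by \eqref{eq:sumprod}. These equations define $N$ reduced points $P_\lambda$. At each of them the fields $\xi_1,\dots,\xi_{2n},\eta$ span the tangent space and kill $\wt f$. So $P_\lambda$ is critical, with value $N\lambda$. $\blacksquare$

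\subsubsection{Lemma.}
\label{lem:tame}

{\it The function $\wt f$ is both cohomologically tame and $M$-tame.}

\proof This is done in Appendix \ref{app}. $\blacksquare$

\subsection{Birkhoff problem.}

The next two lemmas prove part (ii) of the theorem.

\subsubsection{Lemma.}

{\it Formula \eqref{eq:connection} holds for $0\leq k\leq N$.}

\proof The left-hand side is $[\wt f\D_k]$. If a vector field $\xi$ preserves $\omega_0$, then applying $\theta d-d\wt f\wedge$ to $\varphi\,\iota_\xi\omega_0$ gives
\begin{equation}\label{eq:parts}
[\varphi\cdot\xi\wt f\,]=\theta[\xi\varphi].
\end{equation}

Take $\xi=\xi_j$ and $\varphi=m_k$ with $k\leq2n$. We find that $[m_kv_j]-[m_kv_N]$ equals $\theta[m_k]$ for $j\leq k$ and vanishes for $j>k$. In particular $[m_kv_N]=[m_{k+1}]$. Summing over $j$ gives
$$
[\wt fm_k]=N[m_{k+1}]+k\theta[m_k]\qquad(0\leq k\leq2n).
$$
By \eqref{eq:Delta}, this is \eqref{eq:connection} for $k<2n$.

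Next take $\xi=\eta$ and $\varphi=yw$. Since $xy=u+1$, we get $[u-u^{-1}]=0$. So $\frac12[m_N]=[\D_N+q]$ by \eqref{eq:sumprod}, which settles $k=2n$.

Finally, $\xi=\xi_j$, $\varphi=u$ gives $[uv_j]=[uv_N]$, and $\xi=\eta$, $\varphi=x$ gives $[uv_N]=[v_N]+\theta[u]$. As $[v_N]=[m_1]$, we obtain $[\wt fu]=N[\D_1]+N\theta[u]$. Multiplied by $q$, this is the case $k=N$. $\blacksquare$

\subsubsection{Lemma.}

{\it The module $G_0$ is freely generated by $[\D_0],\dots,[\D_N]$.}

\proof By Lemma \ref{lem:crit}, the Milnor ring $J\simeq\bC^{N+1}$ is spanned by the powers of $\wt f$. The span of the $\D_k$ in $J$ contains $1$, and \eqref{eq:connection} modulo $\theta$ shows that it is stable under multiplication by $\wt f$. So the $\D_k$ form a basis of $J\simeq G_0/\theta G_0$.

By Lemma \ref{lem:tame} and Section \ref{sec:lattice}, $G_0$ is free of rank $N+1$. Choose a generator $\sigma$ of $\bigwedge^{N+1}G_0$ and write $[\D_0]\wedge\dots\wedge[\D_N]=D(\theta)\sigma$. We have just seen that $D(0)\neq0$. The operator $\theta^2\partial_\theta$ preserves $\bC[\theta]\sigma$ and, by \eqref{eq:connection}, also $\bC[\theta]D\sigma$. Hence $D$ divides $\theta^2D'$, and therefore $D'$. Thus $D$ is a non-zero constant. $\blacksquare$

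\subsection{Pairing.}

Put $e_k=\tau^k[\D_k]$. By \eqref{eq:connection},
$$
\theta\partial_\theta e_k=N\tau^{k+1}[\D_1\circ\D_k].
$$
The terms containing $q$ contribute multiples of $\tau^Ne_0$ and $\tau^Ne_1$. So $\bigoplus_k\bC[\tau]e_k$ is stable under $\theta\partial_\theta$. Modulo $\tau$, this operator kills $e_N$ and sends every other $e_k$ to a non-zero multiple of $e_{k+1}$. By Section \ref{sec:V},
\begin{equation}\label{eq:V0}
V_0=\bigoplus_k\bC[\tau]e_k,\qquad\text{and hence}\qquad G_0\cap V_0=\bC\,[\D_0].
\end{equation}

\subsubsection{Lemma.}

{\it One has $S([\D_k],[\D_l])=\theta^N\delta_{k+l,N}$.}

\proof Define $S'([\D_k],[\D_l])=\theta^Ng(\D_k,\D_l)$ and extend it by the first rule in \eqref{eq:pairing}. The second rule then holds by \eqref{eq:connection}, because quantum multiplication is self-adjoint for $g$, and $g(\D_k,\D_l)=0$ unless $k+l=N$. Since $\theta^{-N}S'$ is a perfect pairing on $G_0$, we have $S(a,b)=S'(Ra,b)$ for a $\bC[\theta]$-linear endomorphism $R$ of $G_0$ commuting with the connection.

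This endomorphism preserves $G_0\cap V_0$, so $R[\D_0]=c[\D_0]$ for some $c\in\bC$. By \eqref{eq:connection}, the class $[\D_0]$ generates $G_0$ under $\theta$ and $\theta^2\partial_\theta$. Hence $S=cS'$.

In particular $c=\Res([\D_N-q],[\D_0])$. The function $\D_N-q=q(u-1)$ vanishes at every $P_\lambda$ and equals $-2q$ at $P_0$. At $P_0$ we have $(uw)^2=1$, and the Hessian determinant of \eqref{eq:quadratic} is $-2q$. So $c=1$. $\blacksquare$

\subsection{Canonical solution.}

We now prove part (iv). Each of $G_0$, $G_\infty=\bigoplus_k\bC[\tau][\D_k]$ and $V_p$ is spanned by a subset of the $\bC$-basis $\{\tau^j[\D_k]\}$ of $G$. So the splitting of $G_0$ is compatible with $V_\bullet$, and the image of $\tau^pG_\infty\cap V_0$ in $H$ is $\langle e_k\mid k\geq p\rangle$. From the same remark and the description of $\nu$ preceding \eqref{eq:V0}, we read off
$$
F^r=\langle e_k\mid r\leq N-k\rangle,\qquad W_l=\langle e_k\mid 2(N-k)\leq l\rangle.
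$$
The weight filtration is real, so the conjugate of \eqref{eq:Saito} is
$$
\sum_rF^r\cap W_{N+r-p}=\langle e_k\mid k\geq p\rangle=W_{2(N-p)}.
$$
This subspace is itself real, and therefore equals $H^p_{\mathrm{Saito}}$, as required.

\subsection{Frobenius manifold.}

By \eqref{eq:connection}, $A_0$ is the matrix of $\cU$ in \eqref{eq:UV}, and $A_\infty=\mathrm{diag}(0,1,\dots,N)$. By part (iii), $\Res=g$. So the map $\D_k\mapsto[\D_k]$ identifies the initial conditions of the quadric with \eqref{eq:init}. This completes the proof of Theorem \ref{thm}. $\blacksquare$

\subsubsection{Corollary.}
\label{cor}

{\it The construction of Douai and Sabbah applies to $(\wt f,\omega_0)$. The formal germ of the resulting Frobenius manifold is isomorphic to that of the big quantum cohomology of $Q_N$ at $q$.}

\proof The function $\wt f$ is $M$-tame by Lemma \ref{lem:tame}. The eigenvalues of $A_0$ are its critical values, which are distinct. Now combine Theorem \ref{thm} with Section \ref{sec:init}. $\blacksquare$

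\appendix

\section{Proof of Lemma \ref{lem:tame}}
\label{app}

\subsection{Malgrange's condition.}

Let $X\subset\bC^m$ and $h$ be as in Section \ref{sec:tame}. Write $\|d_ph\|$ for the norm of $dh$ on $T_pX$, with respect to the standard Hermitian product $\langle\ ,\ \rangle$ of $\bC^m$. \textit{Malgrange's condition} says that there is no sequence of points $p\in X$ along which
\begin{equation}\label{eq:bad}
|p|\to\infty,\qquad h(p)\ \text{is bounded},\qquad |p|\cdot\|d_ph\|\to0.
\end{equation}
Since $\wt f$ has finitely many critical points, Lemma \ref{lem:tame} follows from Lemmas \ref{lem:estimate} and \ref{lem:general}.

\subsubsection{Lemma.}
\label{lem:estimate}

{\it The function $\wt f$ satisfies Malgrange's condition for the closed embedding $\wt U\subset\bC^{3n+2}$ given by $(x,\,y_i,\,w_i,\,w_i^{-1},\,u^{-1})$.}

\proof Suppose that a sequence satisfies \eqref{eq:bad}. We show that all its coordinates are bounded, which is a contradiction.

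The field $\xi_j$ multiplies each coordinate by $0$ or $\pm1$, so its length at $p$ is at most $|p|$. By \eqref{eq:derivatives},
$$
|v_j-v_N|\leq|p|\cdot\|d_p\wt f\|\to0.
$$
The sum of the $v_j$ is bounded, so each $v_j$ is bounded. By \eqref{eq:sumprod} so is $u+u^{-1}$, and hence so are $u$ and $u^{-1}$.

The identity
$$
qu_i^2=w_i\cdot uv_N\prod_{1\leq l\leq n,\ l\neq i}v_lv_{n+l}
$$
now shows that $u_i=O(|w_i|^{1/2})$. In our embedding, the components of the field $\partial_{y_i}$ are $1$, $-u_i/u^2$ and zeros. So the last formula in \eqref{eq:derivatives} gives, for some constant $K$,
$$
\|d_p\wt f\|\ \geq\ \frac{|1+w_i|-K|w_i|^{1/2}}{1+K|w_i|^{1/2}}.
$$
The right-hand side tends to $1$ as $w_i\to0$ and to infinity as $w_i\to\infty$, whereas the left-hand side tends to $0$. Therefore $w_i$ and $w_i^{-1}$ are bounded. Finally, $y_i=v_i$ and $x^2=uwv_N/q$ are bounded. $\blacksquare$

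\subsection{From the estimate to tameness.}

This step does not depend on the form of the potential. We use the standard description of the stalks of vanishing cycles (\cite[Exercise VIII.13]{KaSc}, \cite[Lemma 1.3.2]{Sch}). For a constructible complex $\mathcal F$, a regular function $\varphi$ and a point $P$ with $\varphi(P)=0$,
\begin{equation}\label{eq:stalk}
\mathcal H^k(\Phi_\varphi\mathcal F)_P=\varinjlim_{B}\,\mathbb H^{k+1}\bigl(B,\,B\cap\{\mathrm{Re}\,\varphi>0\};\,\mathcal F\bigr),
\end{equation}
where $B$ runs over the open neighbourhoods of $P$ in the classical topology.

\subsubsection{Lemma.}
\label{lem:general}

{\it If $h$ has finitely many critical points and satisfies Malgrange's condition, then it is cohomologically tame and $M$-tame.}

\proof Away from the critical points, let $\zeta$ be the shortest tangent vector to $X$ with $dh(\zeta)=1$. It is a smooth vector field of length $1/\|dh\|$. By Malgrange's condition, for each $r$ there are $\rho$ and $C$ such that
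\begin{equation}\label{eq:zeta}
\zeta\ \text{is defined and}\ |\zeta(p)|\leq C|p|\qquad\text{whenever }|p|>\rho,\ |h(p)|\leq r.
\end{equation}
A vector $v$ at $p\in\bC^m\subset\bP^m$ has Fubini-Study length at most $|v|/|p|$. So in this region $\zeta$ has Fubini-Study length at most $C$.

\smallskip

\textit{1. Cohomological tameness.} Let $\ol X$ be the closure of the graph of $h$ in $\bP^m\times\bA^1$, and let $\ol h$ be the second projection. Inside $X$, vanishing cycles occur only at the critical points. Let $P=(b,a)\in\ol X\setminus X$, so that $b$ lies in the hyperplane at infinity. Using the Fubini-Study distance, put
$$
T_{\varepsilon,\delta}=\{p\in X\mid \mathrm{dist}(p,b)<\varepsilon,\ |h(p)-a|<\delta\},\qquad
T^+_{\varepsilon,\delta}=T_{\varepsilon,\delta}\cap\{\mathrm{Re}(h-a)>0\}.
$$
By \eqref{eq:stalk} for $\mathcal F=Rj_*\bC_X$, we must show that $\varinjlim H^*(T_{\varepsilon,\delta},T^+_{\varepsilon,\delta})=0$.

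Take $r=|a|+1$ in \eqref{eq:zeta}. Let $\varepsilon$ be so small that $\mathrm{dist}(p,b)<2\varepsilon$ implies $|p|>\rho$. Let $\delta<1$ satisfy $2C\delta<\varepsilon$, and put $t=a+\delta/2$. For $p\in T_{\varepsilon,\delta}$, follow the trajectory $\gamma_p(s)$, $0\leq s\leq1$, of the field $(t-h(p))\zeta$ starting at $p$. Along it
$$
h(\gamma_p(s))=(1-s)h(p)+st.
$$
Both its Fubini-Study speed and $\bigl|\frac{d}{ds}\log|\gamma_p|\bigr|$ are at most $2C\delta<\varepsilon$. As $X$ is closed in $\bC^m$, the trajectory stays in a compact subset of $T_{2\varepsilon,\delta}$, and so exists up to $s=1$. It ends in $T^+_{2\varepsilon,\delta}$. If $p\in T^+_{\varepsilon,\delta}$, it stays in $T^+_{2\varepsilon,\delta}$ throughout, since a half-disc is convex.

Thus the inclusion $(T_{\varepsilon,\delta},T^+_{\varepsilon,\delta})\subset(T_{2\varepsilon,\delta},T^+_{2\varepsilon,\delta})$ is homotopic, as a map of pairs, to a map with image in $T^+_{2\varepsilon,\delta}$. It therefore induces zero on relative cohomology. The sets $T_{2\varepsilon,\delta}$ considered here are cofinal, so the limit vanishes.

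\smallskip

\textit{2. $M$-tameness.} Fix $r$. Let $Z$ be the semialgebraic set of points $p$ in the region \eqref{eq:zeta} at which the fibre of $h$ is not transversal to the sphere through $p$. We must show that $Z$ is bounded.

For $p\in Z$ the form $\mathrm{Re}\langle\,\cdot\,,p\rangle$ vanishes on the complex subspace $\ker d_ph$, hence so does $\langle\,\cdot\,,p\rangle$. Thus $\langle v,p\rangle=\langle\zeta,p\rangle\,dh(v)$ for all $v\in T_pX$. By \eqref{eq:zeta}, every smooth path $\gamma$ in $Z$ satisfies
$$
\bigl|(\log|\gamma|)'\bigr|\leq C\,\bigl|(h\circ\gamma)'\bigr|.
$$
If $Z$ were unbounded, the curve selection lemma would give a smooth semialgebraic path $\gamma$ in $Z$ going to infinity. The real and imaginary parts of $h\circ\gamma$ are bounded and eventually monotone, so $h\circ\gamma$ has finite length. Then $\log|\gamma|$ is bounded, a contradiction. $\blacksquare$

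\end{document}
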